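# Frobenius periodicity in arbitrary rank and the multiplicative Horn problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an algebraically closed field of characteristic $p$. At $s$ points of $\mathbb P^1_k$, prescribe tame local monodromies of rank $r$ and of order dividing $n$. For $p\ge r^3(s-2)n$ we determine when these come from an irreducible representation of the fundamental group over $\overline{\mathbb F}_p$. This happens if and only if, for every $e$, their $p^e$-th powers come from an irreducible *unitary* representation of the fundamental group of the complex punctured sphere. The same condition decides whether there is a Frobenius periodic stable parabolic bundle with the given weights. For three points, it decides which numerical types of ideals in $k[x,y,z]/(x^n+y^n+z^n)$ contain an ideal whose Frobenius powers have periodic second syzygies.

We also prove a version in which $p$ is fixed and $n$ is arbitrary. For rigid types the criterion holds for every $p$ prime to $n$. In rank two we give a criterion for density of the periodic bundles, in terms of base-$p$ digits, for every odd $p$. An example shows that in general some hypothesis on $p$ is needed.

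**Table of Contents**

0. Introduction.
1. Terminology, notation, and elementary results.
2. The technique for studying the fibers of Frobenius pullback.
3. A line of dormant connections is constant when the margin is large.
4. Frobenius pullback is dominant when both types are unitary.
5. The proof of the existence criterion.
6. Rank two.
7. Applications to Frobenius powers.

## Section 0. Introduction.

Fix an algebraically closed field $k$ of characteristic $p>0$, an integer $n\ge2$ prime to $p$, and a set $S=\{x_1,\dots,x_s\}$ of $s\ge 3$ points of $\mathbb P^1_k$. Let $X$ be the orbifold line with a point of order $n$ at each $x_i$, and let $F$ be its absolute Frobenius. When $s=3$, vector bundles on $X$ are the finely graded maximal Cohen–Macaulay modules over the diagonal hypersurface ring
$$R=k[x,y,z]/(x^n+y^n+z^n).$$

A *type* $\mathbf a$ of rank $r\ge 2$ assigns to each $x_i$ a multiset $\{a_{i1},\dots,a_{ir}\}$ in $\frac1n\mathbb Z/\mathbb Z$, subject to $\sum_{i,j}a_{ij}=0$. We use types in three ways.

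- A *bundle of type* $\mathbf a$ is a bundle of degree zero on $X$ with weights $a_{ij}$.
- A *representation of type* $\mathbf a$ is a continuous homomorphism $\pi_1(\mathbb P^1_k\setminus S)\to \mathrm{GL}_r(\overline{\mathbb F}_p)$ in which the inertia group at $x_i$ acts through $\mu_n$ by the characters $\zeta\mapsto\zeta^{na_{ij}}$.
- The type $\mathbf a$ is *unitary* if there are $A_1,\dots,A_s\in \mathrm U(r)$, with no common invariant subspace other than $0$ and $\mathbb C^r$, such that $A_1\cdots A_s=1$ and $A_i$ has eigenvalues $\exp(2\pi\sqrt{-1}\,a_{ij})$.

Deciding whether a type is unitary is the multiplicative Horn problem. Agnihotri–Woodward [AW] and Belkale [Be1] solved it by a finite list of linear inequalities. The *margin* of a unitary type (Definition 1.2) measures the room left in these inequalities, and it is at least $1/n$. The number of moduli $d(\mathbf a)$ is given in (1.1). Our main result is the following.

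**Theorem 5.2.** *Let $\mathbf a$ be a type of rank $r$. Consider the following statements.*

1. *There is an irreducible representation of type $\mathbf a$.*
2. *There is a stable bundle $E$ of type $\mathbf a$ with $F^{h*}E\cong E$ for some $h\ge1$.*
3. *There is a bundle $E$ of type $\mathbf a$ such that $F^{e*}E$ is stable for all $e\ge0$.*
4. *The type $p^e\mathbf a$ is unitary for all $e\ge 0$.*

*Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)$. Moreover, $(4)\Rightarrow(1)$ in each of the following cases:*

- *(a) $p\ge r^3(s-2)n$;*
- *(b) every $p^e\mathbf a$ has margin at least $r^3(s-2)/p$;*
- *(c) $d(\mathbf a)=0$.*

*In these cases, if (4) holds and $k=\overline{\mathbb F}_p$, then the bundles in (2) are Zariski dense among all bundles of type $\mathbf a$.*

Condition (4) is a finite check. It depends only on $p$ modulo $n$, and not on the position of the points. Case (b) places no bound on $n$.

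The starting point is the theorem of Kustin, Rahmati, and Vraciu [KRV] on the module $R/(x^N,y^N,z^N)$. For $p$ odd and $n\nmid N$, they show that it has infinite projective dimension exactly when the numbers $u=N/(np^e)$, for $e\ge 1$, stay at distance at least $1/3$ from the odd integers, up to a rounding error. Distance at least $1/3$ is also the condition for three matrices in $\mathrm{SU}(2)$ with eigenvalues $\exp(\pm\pi\sqrt{-1}\,u)$ to have product $1$. The proof in [KRV] rests on explicit matrices and on Han's syzygy gap theorem [Han, Mo]. That work, and the work on Frobenius periodicity in [BK, BrK], concerns rank two and three points, where the bundle has no moduli. Theorem 5.2 shows that the unitary condition governs every rank and any number of points.

The equivalence of (1) and (4) answers, for large $p$, the Deligne–Simpson problem for tame mod $p$ representations in characteristic $p$. Over $\mathbb C$ the problem was recently settled by Crawley-Boevey and Hubery [CH] and by Shu [Sh], with an answer in terms of root systems. In characteristic $p$ the image of a representation in (1) may have order divisible by $p$, so Grothendieck's description of the prime-to-$p$ fundamental group does not apply. See [BBCL, BZ] for existence results for tame covers with special groups or ramification types.

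The main task is to show that Frobenius pullback is dominant. For curves without marked points this is known; see [Os, Appendix A] and [CS]. Ducrohet and Mehta [DM] proved density of periodic bundles on such curves using a theorem of Hrushovski, and we borrow that step. Frobenius pullback of parabolic bundles is studied by Wakabayashi [W], with attention to the maximally destabilized ones. With prescribed weights in genus zero there is in general no evident bundle whose pullback is semistable, and dominance can fail.

Our proof of dominance has three steps. In Section 2 we show that a general fiber of Frobenius pullback is swept out by straight lines in an affine space of connections. In Section 3 we attach a height to such a line. The height is less than $r^3(s-2)/p$, whereas a nonconstant family has height at least the margin. So the lines are constant in moduli. In Section 4 we deduce that the pullbacks form a family of indecomposable bundles with $d(\mathbf a)$ parameters. By theorems of Mellit [Me] and of Hausel, Letellier, and Rodriguez-Villegas [HLR], there is only one such family.

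In Section 6 we determine exactly when pullback is dominant in rank two, for every odd $p$. The answer extends the digit condition of [KRV] to any number of points. Example 6.3 shows that $(4)\Rightarrow(1)$ can fail for small $p$. We do not claim that the constant $r^3(s-2)$ is optimal. Section 7 returns to resolutions of Frobenius powers over $R$.

## Section 1. Terminology, notation, and elementary results.

**Data 1.1.** Let $\ell_i$ be a linear form vanishing at $x_i$. Let $Y$ be the smooth projective curve obtained from $\mathbb P^1$ by extracting $n$-th roots of all $\ell_i/\ell_1$. Its Galois group $\Gamma=\mu_n^s/\mu_n$ has order prime to $p$, and $X=[Y/\Gamma]$.

A sheaf on $X$ is a $\Gamma$-equivariant sheaf on $Y$. Its cohomology is the invariant part of the cohomology on $Y$, and its degree is the degree on $Y$ divided by $|\Gamma|$. Serre duality holds with respect to the canonical bundle $\omega$. Put $\kappa=s-2$, so that $\deg\omega=\kappa-s/n<\kappa$.

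Bundles on $X$ are parabolic bundles on $\mathbb P^1$ with weights in $\frac1n\mathbb Z$. The weights at $x_i$ record the characters of $\mu_n$ on the fiber, normalized so that $\mathcal O(\frac1nx_i)$ has weight $\frac 1n$. Degrees lie in $\frac1n\mathbb Z$. A line bundle $\mathcal O(D)$ is determined by its degree and weights, and it has the cohomology of $\mathcal O_{\mathbb P^1}(\lfloor D\rfloor)$.

Let $\mathcal B(\mathbf a)$ be the stack of bundles of type $\mathbf a$. It is a bundle of flag varieties over the stack of bundles of fixed rank and degree on $\mathbb P^1$. Hence it is smooth and irreducible of dimension $d-1$, where
$$d=d(\mathbf a)=1-r^2+\tfrac12\sum_{i=1}^s\Big(r^2-\sum_b m_{ib}^2\Big)\tag{1.1}$$
and $m_{ib}$ is the multiplicity of the weight $b$ at $x_i$. Any two bundles $E,E'$ of type $\mathbf a$ satisfy $\chi(\mathcal Hom(E,E'))=1-d$. Also $d(p\mathbf a)=d(\mathbf a)$.

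All of this makes sense over $\mathbb C$. By the Mehta–Seshadri theorem ([MS]; see [Si] or [Be1] for genus zero), $\mathbf a$ is unitary if and only if a stable bundle of type $\mathbf a$ exists over $\mathbb C$ for one, or equivalently every, choice of the points.

**Definition 1.2.** A bundle of rank $r$ and degree zero is *$\delta$-stable* if every subsheaf of rank strictly between $0$ and $r$ has degree at most $-\delta$. This is an open condition. The *margin* of a unitary type $\mathbf a$ is the largest $\delta\le1$ with the following two properties.

- (i) Unequal weights at the same point are at distance at least $\delta$ in $\mathbb R/\mathbb Z$.
- (ii) For every choice of $s$ points of $\mathbb P^1(\mathbb C)$, the general bundle of type $\mathbf a$ is $\delta$-stable.

The margin is at least $1/n$.

**Lemma 1.3.** *(a) If there is a stable bundle of type $\mathbf a$ on $X$, then $\mathbf a$ is unitary.*

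*(b) If $k=\overline{\mathbb F}_p$ and $\mathbf a$ is unitary with margin $\delta$, then the general bundle of type $\mathbf a$ on $X$ is $\delta$-stable.*

*Proof.* In (a) we may spread out and specialize, so assume $k=\overline{\mathbb F}_p$ in both parts. Lift $S$ to the Witt ring $\mathfrak o$ of $k$, and embed $\mathfrak o$ in $\mathbb C$. The stack $\mathcal B(\mathbf a)$ is smooth over $\mathfrak o$, and stability is open. This gives (a).

Suppose (b) fails. In a bounded family, subbundles of degree greater than $-\delta$ have finitely many possible ranks, degrees, and weights. So one choice of these invariants occurs for a proper nonzero subbundle of the general bundle over $k$. Let $\mathcal P$ be the stack of pairs $E'\subset E$ with these invariants. It is smooth over $\mathfrak o$, since obstructions lie in an $H^2$ on a curve.

The map $\mathcal P\to\mathcal B(\mathbf a)$ is dominant on special fibers, so it is flat at some point of the special fiber. By the fiberwise criterion, the map of total spaces is flat, hence open, near that point. Thus the general complex bundle also has such a subbundle. This contradicts (ii). ∎

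Let $X'$ be the Frobenius twist of $X$ and $\varphi:X\to X'$ the relative Frobenius. Write $\mathcal B'(\mathbf a)$ for the stack of bundles of type $\mathbf a$ on $X'$. Pullback multiplies degrees and weights by $p$, so it defines a morphism
$$\Phi=\varphi^*:\mathcal B'(\mathbf a)\to\mathcal B(p\mathbf a).$$
A connection is *dormant* if its $p$-curvature is zero. In an étale coordinate $z$, with $\partial=d/dz$, this says $\nabla_\partial^{\,p}=0$. A *Higgs field* on a bundle $W$ is an element of $H^0(\mathcal End\,W\otimes\omega)$. Two connections on $W$ differ by a Higgs field.

**Facts 1.4.** The following results are étale local, so they hold on $X$.

- (a) (Cartier; [K1, Thm. 5.1].) The functor $\varphi^*$ is an equivalence from sheaves on $X'$ to sheaves on $X$ with a dormant connection. The same is true in families.
- (b) (Lange–Stuhler [LS].) A bundle $E$ satisfies $F^{h*}E\cong E$ if and only if it is the bundle $E_\rho$ associated with a representation $\rho:\pi_1(X)\to\mathrm{GL}_r(\mathbb F_{p^h})$.

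We call such bundles *periodic*. Every representation of type $\mathbf a$ factors through $\pi_1(X)$. We choose signs so that $E_\rho$ has the same type as $\rho$.

**Observation 1.5.** *The bundle $E_\rho$ is stable if and only if $\rho$ is irreducible over $\overline{\mathbb F}_p$.*

*Proof.* The bundle becomes trivial on a finite Galois cover. A subbundle of degree at least zero in a trivial bundle is constant. So the subbundles of $E_\rho$ of degree at least zero correspond to the invariant subspaces of $k^r$. ∎

## Section 2. The technique for studying the fibers of Frobenius pullback.

**Data 2.1.** Assume $p>r$. Let $\mathcal D\subset\mathcal B'(\mathbf a)$ be a nonempty open substack of finite type. By Fact 1.4(a), the fiber $\mathcal D_W$ of $\Phi|_{\mathcal D}$ over a bundle $W$ is an open subscheme of the scheme of dormant connections on $W$.

Let $c$ be the codimension in $\mathcal B(p\mathbf a)$ of the reduced closure of $\Phi(\mathcal D)$. The source and target of $\Phi$ have the same dimension. We may therefore choose a smooth dense open substack $\mathcal Z$ of this closure on which $\dim\operatorname{End}W$ is constant and $\mathcal D_W$ is nonempty of pure dimension $c$.

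For $W\in\mathcal Z$, the tangent space $T_W\mathcal Z$ has codimension $c$ in $H^1(\mathcal End\,W)$. Let
$$N_W\subset H^0(\mathcal End\,W\otimes\omega)$$
be its annihilator under Serre duality. Thus $\dim N_W=c$.

The goal of this section is to show that $\nabla+N_W$ consists of dormant connections for each $\nabla\in\mathcal D_W$. The map $\Phi$ may be inseparable, so generic smoothness is not available.

**Lemma 2.2.** *Every $\theta\in N_W$ is nilpotent.*

*Proof.* We may assume $c>0$. For a fixed connection $\nabla$, the $p$-curvature of $\nabla+\theta$ is a polynomial of degree at most $p$ in $\theta$, and its part of degree $p$ is $\theta^p$. Hence $\theta^p=0$ on the cone of directions at infinity of $\mathcal D_W$. It follows that the nilpotent Higgs fields on each $W\in\mathcal Z$ form a set of dimension at least $c$.

Choose a smooth affine chart $U\to\mathcal B(p\mathbf a)$ through the given bundle, such that the preimage $Z$ of $\mathcal Z$ is closed and connected. The Higgs fields form a vector bundle $H$ on $Z$. The transpose of the Kodaira–Spencer map embeds $H$ in $T^*U|_Z$, and it identifies the spaces $N_W$ with the conormal spaces of $Z$. By the first paragraph, the nilpotent locus of $H$ has an irreducible component $\Lambda$ which dominates $Z$ and satisfies $\dim\Lambda\ge\dim Z+c=\dim U$.

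We show that $\Lambda$ is Lagrangian, following Laumon [La]. Over a smooth dense open subset of $\Lambda$, the sheaves $\ker\theta^i$ form a family of flags of subbundles. The Kodaira–Spencer class of a tangent vector to this subset is therefore represented by endomorphisms $\xi$ which preserve the flag. Since $\theta$ lowers the flag, $\operatorname{tr}(\theta\xi)=0$. So the tautological $1$-form of $T^*U$ vanishes on this subset, and so does its differential. Thus $\Lambda$ is isotropic, and by dimension it is Lagrangian.

Let $f$ be a function on $U$ which vanishes on $Z$. Then $f$ vanishes on $\Lambda$, so its Hamiltonian vector field is tangent to $\Lambda$. Up to sign, this vector field is the derivative $\partial_f$ along the fibers in the direction $df$. Hence $\partial_f$ preserves the prime ideal of $\Lambda$ in $H$.

Let $\sigma_i(\theta)\in H^0(\omega^i)$ be the $i$-th coefficient of the characteristic polynomial of $\theta$. It vanishes on $\Lambda$ and is homogeneous of degree $i$ on the fibers of $H$. Therefore
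$$\partial_f^{\,i}\sigma_i=i!\,\sigma_i(df)$$
vanishes on $\Lambda$. The right side is a function on $Z$, and $i\le r<p$. So $\sigma_i(df)=0$ on $Z$ for $1\le i\le r$. Every conormal vector has the form $df$, and the lemma follows. ∎

**Lemma 2.3.** *If $W\in\mathcal Z$, $\nabla\in\mathcal D_W$, and $\theta\in N_W$, then $\nabla+t\theta$ is dormant over $k[t]$.*

*Proof.* Write the $p$-curvature of $\nabla+t\theta$ as $\psi(t)=\sum_{j=1}^p\psi_jt^j$. By Lemma 2.2, $\psi_p=\theta^p=0$. Let $1\le j\le p-1$, and assume that $\psi(t)\equiv0\pmod{t^j}$. We show that $\psi_j=0$.

Put $A=k[t]/(t^j)$. Over $A$, the connection $\nabla_A=\nabla+t\theta$ descends to a bundle $E_A$ on $X'_A$. The open substack $\mathcal D\cap\Phi^{-1}(\mathcal Z)$ is reduced, so $\Phi$ maps it into $\mathcal Z$ scheme-theoretically. Applying this to first order deformations of $E_A$, we see that
$$\varphi^*:H^1(\mathcal End\,E_A)\to H^1(\mathcal End\,W)\otimes A$$
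takes values in $T_W\mathcal Z\otimes A$. Thus $\theta$ annihilates its image.

The Serre transpose of this map is the Cartier operator
$$C:H^0(\mathcal End\,E_A\otimes\varphi_*\omega)\to H^0(\mathcal End\,E_A\otimes\omega_{X'}).$$
Hence $C(\theta)=0$. The kernel of $C:\varphi_*\omega\to\omega_{X'}$ is the sheaf of exact forms, so locally $\theta=\nabla_A(u)$ for an endomorphism $u$. Over $A[\epsilon]/(\epsilon^2)$ we then have, locally,
$$\nabla_A+\epsilon\theta=(1-\epsilon u)\circ\nabla_A\circ(1+\epsilon u).$$
This connection is dormant. So $\psi(t+\epsilon)=\psi(t)+\epsilon\psi'(t)$ vanishes modulo $t^j$. The coefficient of $\epsilon t^{j-1}$ is $j\psi_j$, and therefore $\psi_j=0$. ∎

## Section 3. A line of dormant connections is constant when the margin is large.

Let $\mathcal E$ be a family of bundles of degree zero on $X$, parametrized by $\mathbb P^1$. Let $\pi:X\times\mathbb P^1\to X$ be the projection. Define the *height*
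$$\operatorname{ht}\mathcal E=\deg R^1\pi_*\mathcal E-\deg\pi_*\mathcal E .$$
Twisting by $\mathcal O_{\mathbb P^1}(1)$ changes $R\pi_*\mathcal E$ by the class of one member of the family, so it does not change the height. For a family on $X'$, flat base change gives
$$\operatorname{ht}\,(\varphi\times1)^*\mathcal E=p\operatorname{ht}\mathcal E.\tag{3.1}$$

**Lemma 3.1.** *Let $0<\delta\le1$. Suppose that $E=\mathcal E|_{t=0}$ is $\delta$-stable and that its weights satisfy condition (i) of Definition 1.2. If $\operatorname{ht}\mathcal E<\delta$, then $\mathcal E\cong E\boxtimes\mathcal O(m)$ for some $m$.*

*Proof.* On the generic fiber of $\pi$, write $\mathcal E=\bigoplus_l\mathcal O(m_l)$. Twist so that $\min m_l=-1$. Then $T=R^1\pi_*\mathcal E$ is a torsion sheaf, so $\deg T\ge0$.

Filter $\pi_*\mathcal E$ by the sheaves $\pi_*\mathcal E(-i)$, for $i\ge0$, according to order of vanishing at $t=0$. The $i$-th quotient is a subsheaf of $E$ of rank $\#\{l:m_l\ge i\}<r$. If $\pi_*\mathcal E\ne0$, then $\deg\pi_*\mathcal E\le-\delta$ and $\operatorname{ht}\mathcal E\ge\delta$. Hence $\pi_*\mathcal E=0$, every $m_l$ equals $-1$, and $\deg T<\delta$.

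We claim that $T=0$. An unmarked point in the support of $T$ would contribute at least $1$ to its degree. Suppose that $T$ is nonzero at a point $y\in Y$ over $x_i$. Over the complete local ring $k[[z]]$ at $y$, the complex $R\pi_*\mathcal E$ has a minimal $\mu_n$-equivariant free model $P_1\to P_0$. The two modules have the same positive rank, and their reductions modulo $z$ are $H^0$ and $H^1$ of $\mathcal E|_{y\times\mathbb P^1}$. Every character in these spaces is a weight of $E$ at $x_i$.

In eigenbases, a nonzero entry of $P_1\to P_0$ therefore has order $\nu>0$, with $\nu/n$ congruent modulo $\mathbb Z$ to a difference of two weights. So $\nu\ge n\delta$. The determinant then has order at least $n\delta$, which gives $\deg T\ge\delta$. This proves the claim.

Now $H^1$ vanishes on every fiber of $\pi$, and $\mathcal E$ has degree $-r$ on these fibers. So every fiber is $\mathcal O(-1)^r$, and $\mathcal E(1)$ is pulled back from $X$. ∎

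**Lemma 3.2.** *Let $E$ be a semistable bundle of rank $r$ and degree zero on $X'$, and let $(W,\nabla)=\varphi^*E$. Suppose that $\nabla_t=\nabla+t\theta$ is dormant over $k[t]$. Then the family on $X'\times\mathbb A^1$ obtained from $\nabla_t$ by descent extends to a bundle $\mathcal E$ on $X'\times\mathbb P^1$ with*
$$\operatorname{ht}\mathcal E<r^3\kappa/p.$$

*Proof.* We first recall a standard bound on the instability of $W$; compare [SB]. Suppose that two consecutive Harder–Narasimhan slopes of $W$ differ by more than $\kappa$, and let $W_1$ be the corresponding step of the filtration. Then the map $W_1\to(W/W_1)\otimes\omega$ induced by $\nabla$ is zero. So $W_1$ descends to a destabilizing subbundle of $E$, which is impossible. The $r$ slopes, listed with multiplicity, have sum zero. It follows that
$$\mu_{\min}(W)\ge-\tfrac{r-1}2\kappa.\tag{3.2}$$

Let $\mathcal M_0=W\boxtimes\mathcal O$ on $X\times\mathbb P^1$. Inside the sheaf of sections of $\mathcal M_0$ with poles along $t=\infty$, define
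$$\mathcal M_j=\sum_{i\le j}\nabla_{t,\partial}^{\,i}\,\mathcal M_0 .$$
These sheaves are coherent and independent of the coordinate. Since $\nabla_t$ is dormant, $\mathcal M_{p-1}$ is stable under $\nabla_t$. Its reflexive hull $\mathcal M$ is a bundle with a dormant connection along $X$. Hence $\mathcal M=(\varphi\times1)^*\mathcal E$, where $\mathcal E$ extends the given family.

Put $\tau=1/t$ and $Q_j=\mathcal M_j/\mathcal M_{j-1}$. The operator $\tau\nabla_{t,\partial}$ preserves $\mathcal M_0$ near $t=\infty$, so $\tau$ kills $Q_j$. Thus $Q_j$ is a sheaf on $X\times\{\infty\}$. Taking symbols shows that it is a quotient of $W\otimes\omega^{-j}$. By (3.2),
$$\deg Q_j\ge-r\left(\tfrac{r-1}2+j\right)\kappa .$$

Next we show that $Q_j$ has finite length for $j\ge r$. The argument is that of Gérard and Levelt [GeL]. Localize at the generic point of $X\times\{\infty\}$, and let $V_j$ be the image of $\mathcal M_j$ in the $r$-dimensional space $\mathcal M/\tau\mathcal M$. We have $V_{j+1}=V_j+\nabla_{t,\partial}V_j$, and $V_{p-1}$ is the whole space. Hence $V_0\ne0$, and the chain increases strictly until it reaches the whole space. So $V_{r-1}$ is the whole space. By Nakayama's lemma, $\mathcal M_{r-1}=\mathcal M$ at this point.

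Sheaves of finite length have non-negative degree, and $\operatorname{ht}\mathcal M_0=0$. Therefore
$$\operatorname{ht}\mathcal M\le-\sum_{j=1}^{r-1}\deg Q_j\le\tfrac12r(r-1)(2r-1)\kappa<r^3\kappa .$$
Now apply (3.1). ∎

## Section 4. Frobenius pullback is dominant when both types are unitary.

In this section $k=\overline{\mathbb F}_p$. We use the following counting theorem.

**Theorem 4.1 (Mellit; Hausel, Letellier, and Rodriguez-Villegas).** *Fix a type $\mathbf b$, and let $\mathbb F_q$ run through the finite fields over which the points of $S$ are rational. The number of isomorphism classes of geometrically indecomposable bundles of type $\mathbf b$ over $\mathbb F_q$ is at most $(1+o(1))\,q^{d(\mathbf b)}$.*

Indeed, [Me, Cor. 7.4] computes this number for every degree and all multiplicities. By the formula for Poincaré polynomials in [Me, §7], it equals $\sum_jb_{2j}\,q^{d(\mathbf b)-j}$. Here the $b_i$ are the Betti numbers of the complex character variety with generic semisimple local monodromies of the same multiplicities. That variety is connected if it is nonempty [HLR, Thm. 5.1.1], so $b_0\le1$.

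**Theorem 4.2.** *Let $\mathbf a$ be a unitary type of rank $r$ with margin $\delta\ge r^3(s-2)/p$.*

1. *The pullback $\varphi^*E$ of a general bundle $E$ of type $\mathbf a$ is indecomposable.*
2. *If $p\mathbf a$ is unitary, then $\Phi:\mathcal B'(\mathbf a)\to\mathcal B(p\mathbf a)$ is dominant.*

*Proof.* Since $\delta\le1$, we have $p>r$. Adopt Data 2.1 with $\mathcal D$ the $\delta$-stable locus, which is nonempty by Lemma 1.3. Take $W\in\mathcal Z$ and $\nabla\in\mathcal D_W$, and let $E$ be the corresponding bundle on $X'$.

Let $\theta\in N_W$. By Lemma 2.3, the line $\nabla+t\theta$ consists of dormant connections. By Lemma 3.2, it extends to a family of height less than $\delta$. By Lemma 3.1, all members of this family are isomorphic to $E$. Hence the orbit of $\nabla$ under $\operatorname{Aut}W$ contains $\nabla+N_W$. This orbit is irreducible and lies in $\mathcal D_W$, so its dimension is at most $c=\dim N_W$. We conclude that
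$$\operatorname{Aut}W\cdot\nabla=\nabla+N_W .\tag{4.1}$$
The stabilizer of $\nabla$ is $\operatorname{Aut}E=\mathbb G_m$, and therefore
$$\dim\operatorname{End}W=c+1.\tag{4.2}$$

Let $\varepsilon\in\operatorname{End}W$ be an idempotent. The group $\{\gamma\varepsilon+(1-\varepsilon):\gamma\in\mathbb G_m\}$ acts on the affine space (4.1) by affine transformations. Since $\mathbb G_m$ is linearly reductive, it has a fixed point. This fixed connection commutes with $\varepsilon$, and it descends to a bundle isomorphic to the stable bundle $E$. Hence $\varepsilon$ is $0$ or $1$. This proves (1).

For (2), put $d=d(\mathbf a)$ and count points over large finite fields over which $\mathcal Z$ is defined. The stack $\mathcal Z$ is geometrically irreducible of dimension $d-1-c$, and it is the quotient of a variety by a general linear group. The Lang–Weil estimate gives
$$\sum_{W\in\mathcal Z(\mathbb F_q)/\cong}\frac1{|\operatorname{Aut}W|}=(1+o(1))\,q^{d-1-c}.$$
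By (1) and (4.2), each group $\operatorname{Aut}W$ has order $(q-1)q^c$. So $\mathcal Z(\mathbb F_q)$ contains $(1+o(1))q^d$ isomorphism classes, all geometrically indecomposable.

Since $p\mathbf a$ is unitary, the stable locus of $\mathcal B(p\mathbf a)$ is nonempty by Lemma 1.3. The same count shows that it also contains $(1+o(1))q^d$ classes. If $c>0$, then by (4.2) no bundle in $\mathcal Z$ is stable. We would then have at least $(2+o(1))q^d$ geometrically indecomposable bundles, contrary to Theorem 4.1. Hence $c=0$. ∎

When there are no moduli, no margin is needed. The proof adapts Katz's Euler characteristic argument for rigid local systems [K2, Thm. 1.1.2]. In characteristic zero, the Galois conjugates of rigid unitary types are studied in [Be2].

**Proposition 4.3.** *If $d(\mathbf a)=0$ and both $\mathbf a$ and $p\mathbf a$ are unitary, then $\Phi$ is dominant.*

*Proof.* By Lemma 1.3 there is a stable bundle $E$ of type $\mathbf a$ on $X'$. Put $W=\varphi^*E$, and let $W_0$ be any stable bundle of type $p\mathbf a$. It suffices to show that $W\cong W_0$.

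The Atiyah class of $W_0$ is a linear form on $\operatorname{End}W_0=k$. Its value at the identity is a multiple of the degree of $W_0$ on $Y$, which is zero. So $W_0$ has a connection. By Serre duality, the de Rham complex of $\mathcal Hom(W,W_0)$ has Euler characteristic
$$\chi(\mathcal Hom(W,W_0))+\chi(\mathcal Hom(W_0,W))=2 .$$
Thus its $\mathbb H^0$ or its $\mathbb H^2$ is nonzero. By duality, there is a nonzero horizontal map $W\to W_0$ or $W_0\to W$.

In both bundles, every proper nonzero horizontal subsheaf has negative degree. For $W$ this follows from Fact 1.4(a) and the stability of $E$. Comparing the degrees of the kernel and the image shows that the map is an isomorphism. ∎

## Section 5. The proof of the existence criterion.

We use Hrushovski's theorem in the form proved by Varshavsky [V, Thm. 0.1]. Let $Q$ be a geometrically irreducible variety over $\mathbb F_q$, with Frobenius endomorphism $\mathrm{Fr}$. Let $C$ be an irreducible variety over $\overline{\mathbb F}_q$ with two dominant maps $c_1,c_2$ to $Q$. Then, for all large $m$, there is a point of $C$ at which $c_2=\mathrm{Fr}^m\circ c_1$.

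Suppose that $k=\overline{\mathbb F}_p$. Choose $q=p^f\equiv1\pmod n$ such that the points of $S$ are rational over $\mathbb F_q$. The $f$-th Frobenius twist of $X$ is $X$, and $q\mathbf a=\mathbf a$. So the composite of $f$ successive maps $\Phi$ is a morphism
$$V:\mathcal B(\mathbf a)\to\mathcal B(\mathbf a)$$
defined over $\mathbb F_q$.

**Lemma 5.1.** *The following statements are equivalent.*

1. *Each of the $f$ factors of $V$ is dominant.*
2. *The map $V$ is dominant.*
3. *Periodic bundles are dense in $\mathcal B(\mathbf a)$.*

*Proof.* The factors are representable maps between irreducible stacks of the same dimension, and a representable map cannot raise dimension. So (1) and (2) are equivalent. Every periodic bundle lies in the image of $V$, so (3) implies (2).

Assume (2), and argue as in [DM]. Let $\mathcal U\subset\mathcal B(\mathbf a)$ be a nonempty open substack of finite type. After replacing $q$ by a power, write $\mathcal U=[Q/G]$, where $G$ is a general linear group and $Q$ is a geometrically irreducible variety over $\mathbb F_q$. Let $E_u$ be the bundle given by $u\in Q$.

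Let $C$ parametrize pairs $u,v\in Q$ together with an isomorphism $V(E_u)\cong E_v$. Under the first projection, $C$ is a $G$-torsor over a nonempty open subset of $Q$, so it is irreducible. The second projection is dominant by (2). Hrushovski's theorem gives $E\in\mathcal U$ with $V(E)\cong\sigma^mE$, where $\sigma$ raises coefficients to the $q$-th power.

The operations $V$ and $\sigma$ commute, and $F^{f*}=V\sigma$. Hence $F^{fj*}E\cong\sigma^{(m+1)j}E$ for all $j$. The right side is isomorphic to $E$ for some $j\ge1$, because $E$ is defined over a finite field. ∎

**Theorem 5.2.** *Let $\mathbf a$ be a type of rank $r$, and let (1)–(4) be the statements listed in Section 0. Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)$. Moreover, $(4)\Rightarrow(1)$ if (a) $p\ge r^3(s-2)n$, or (b) every $p^e\mathbf a$ has margin at least $r^3(s-2)/p$, or (c) $d(\mathbf a)=0$. In these cases, if (4) holds and $k=\overline{\mathbb F}_p$, then the stable periodic bundles are dense in $\mathcal B(\mathbf a)$.*

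*Proof.* Fact 1.4(b) and Observation 1.5 give $(1)\Leftrightarrow(2)$. A bundle with a stable Frobenius pullback is itself stable, so $(2)\Rightarrow(3)$. Lemma 1.3(a) gives $(3)\Rightarrow(4)$.

Assume (4), and suppose first that $k=\overline{\mathbb F}_p$. Case (a) is contained in case (b), since margins are at least $1/n$. Each factor of $V$ is dominant, by Theorem 4.2 in case (b) and by Proposition 4.3 in case (c). By Lemma 5.1, periodic bundles are dense in $\mathcal B(\mathbf a)$. The stable locus is open and nonempty by Lemma 1.3(b). This proves (2) and the density statement.

For arbitrary $k$, specialize $S$ to a set $S_0$ of $s$ distinct points over $\overline{\mathbb F}_p$. The specialization map from the tame fundamental group of $\mathbb P^1_k\setminus S$ to that of $\mathbb P^1_{\overline{\mathbb F}_p}\setminus S_0$ is surjective and respects inertia groups [SGA1, Exp. XIII]. An irreducible representation of type $\mathbf a$ of the second group therefore gives one of the first. ∎

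**Corollary 5.3.** *Assume $p\ge r^3(s-2)n$.*

1. *Whether an irreducible representation of type $\mathbf a$ exists does not depend on the position of the points.*
2. *If $p\equiv\pm1\pmod n$, then one exists if and only if $\mathbf a$ is unitary.*
3. *If one exists and $d(\mathbf a)>0$, then there are infinitely many up to isomorphism.*

*Proof.* The first statement is immediate. For the second, complex conjugation shows that $-\mathbf a$ is unitary whenever $\mathbf a$ is. For the third, finitely many stable bundles cannot be dense when $d(\mathbf a)>0$. This settles $k=\overline{\mathbb F}_p$, and the general case follows by specialization. ∎

## Section 6. Rank two.

In this section $k=\overline{\mathbb F}_p$, $p$ is odd, and $r=2$. All bundles of type $\mathbf a$ have the same determinant $\Delta$. Let $L$ be a line bundle such that $L\oplus\Delta L^{-1}$ has type $\mathbf a$, and write
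$$\Delta L^{-2}\cong\mathcal O_{\mathbb P^1}(m(L))\otimes\mathcal O\Big(\sum_iu_ix_i\Big),\qquad m(L)\in\mathbb Z,\quad 0\le u_i<1 .$$
If $m(L)=-1$, we call $(u_1,\dots,u_s)$ a *Horn vector* of $\mathbf a$. In that case $\sum u_i-1=-2\deg L$, and the Horn inequalities are the conditions $\sum u_i\ge1$. Every digit in the expansion $1=0.(p-1)(p-1)\cdots$ equals $p-1$. The next theorem requires the Horn inequalities to hold for the leading digits.

**Theorem 6.1.** *The map $\Phi:\mathcal B'(\mathbf a)\to\mathcal B(p\mathbf a)$ is dominant if and only if every Horn vector of $\mathbf a$ satisfies*
$$\sum_{i=1}^s\lfloor pu_i\rfloor\ge p-1.\tag{6.1}$$
*Consequently, periodic bundles are dense in $\mathcal B(\mathbf a)$ if and only if (6.1) holds for the Horn vectors of all the types $p^e\mathbf a$.*

*Proof.* Consider the stack of extensions of $\Delta L^{-1}$ by $L$. Its map to the stack of bundles has expected relative dimension $\chi(\Delta L^{-2})=m(L)+1$, and it is smooth when $H^1(\Delta L^{-2})=0$. Hence the general bundle contains $L$ as a subbundle if and only if $m(L)\ge-1$. We also have
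$$m(\varphi^*L)=p\,m(L)+\sum_i\lfloor pu_i\rfloor .$$
So (6.1) says that $m(L)\ge-1$ implies $m(\varphi^*L)\ge-1$. If this fails, then the pullback of the general bundle has a subbundle which the general bundle of type $p\mathbf a$ lacks, and $\Phi$ is not dominant.

Conversely, suppose that $\Phi$ is not dominant. The line bundles with $m(L)\le-2$ have degree bounded below, so only finitely many occur as subbundles in a bounded family. We may thus choose $\mathcal D$ in Data 2.1 so that every line subbundle of every member has $m(L)\ge-1$. Since $c>0$, Lemmas 2.2 and 2.3 provide $E\in\mathcal D$ and a nonzero nilpotent Higgs field $\theta$ on $(W,\nabla)=\varphi^*E$ such that $\nabla_t=\nabla+t\theta$ is dormant.

We claim that $\ker\theta$ is horizontal. At the generic point, choose a basis with $\theta_\partial e_1=0$ and $\theta_\partial e_2=e_1$. Let $\beta$ be the coefficient of $e_2$ in $\nabla_\partial e_1$. Put $t=\lambda^{-2}$. In the basis $e_1,\lambda e_2$, the operator $\lambda\nabla_{t,\partial}$ is regular at $\lambda=0$, and there it equals $\left(\begin{smallmatrix}0&1\\ \beta&0\end{smallmatrix}\right)$. Its $p$-th power is zero, so $\beta=0$.

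Hence $\ker\theta=\varphi^*L$ for a subbundle $L$ of $E$, and $\theta$ is a nonzero section of $\varphi^*(L^2\Delta^{-1})\otimes\omega$. By Serre duality, $H^1(\varphi^*(\Delta L^{-2}))\ne0$. So $m(\varphi^*L)\le-2$, and (6.1) fails. The last assertion follows from Lemma 5.1. ∎

**Example 6.2.** Take $s=3$ and weights $\pm u/2$ at each point, with $0<u<1$. The Horn vectors are $(1-u,1-u,1-u)$ and the permutations of $(1-u,u,u)$. Condition (6.1) becomes $\lfloor pu\rfloor\le\frac23(p-1)$. This is exactly the condition that $\lfloor pu\rfloor$ belong to the set $S_p$ of [KRV].

**Example 6.3.** *The implication $(4)\Rightarrow(1)$ of Theorem 5.2 can fail for small $p$.* Take $p=3$, $n=52$, and $S=\mathbb P^1(\mathbb F_3)$. Let $\mathbf a$ be the type of $L\oplus L^{-1}$, where
$$L=\mathcal O\big(\tfrac14x_1-\tfrac5{52}(x_2+x_3+x_4)\big),\qquad\deg L=-\tfrac1{26}.$$

We check that each $3^e\mathbf a$ is unitary. Up to signs, we need three elements of $\mathrm{SU}(2)$ with eigenvalues $\exp(\pm\sqrt{-1}\,\vartheta)$ whose product has trace zero, where $\vartheta$ is one of $\frac{5\pi}{26},\frac{7\pi}{26},\frac{11\pi}{26}$. Commuting triples give only the traces $2\cos\vartheta>0$ and $2\cos3\vartheta<0$. By connectedness, some noncommuting triple gives trace zero.

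Now let $E$ be a stable bundle of type $\mathbf a$. Since $\chi(\mathcal Hom(L,E))=1+\chi(L^{-2})=1$, there is a nonzero map $L\to E$. A nontrivial saturation would raise the degree by at least $5/26$, contradicting stability. So $E$ is an extension of $L^{-1}$ by $L$, with class in $H^1(L^2)$.

Let $v,w$ be homogeneous coordinates on $\mathbb P^1$. Both $H^1(L^6)$ and $H^1(L^{18})$ are $H^1(\mathcal O_{\mathbb P^1}(-2))$, and the Frobenius map between them is $\eta\mapsto\ell_1\ell_2\ell_3\ell_4\,\eta^3$. It sends the generator $1/(vw)$ to the class of $(v^3w-vw^3)/(v^3w^3)$, which is zero. Hence $F^{2*}E\cong L^9\oplus L^{-9}$, and there is no irreducible representation of type $\mathbf a$.

## Section 7. Applications to Frobenius powers.

Let $s=3$ and $k=\overline{\mathbb F}_p$, and let $R=k[x,y,z]/(x^n+y^n+z^n)$ with maximal ideal $\mathfrak m=(x,y,z)$. Grade $R$ by the group $\mathbb Z^3/(ne_1=ne_2=ne_3)$. By [GL], sheafification is an equivalence from graded maximal Cohen–Macaulay $R$-modules to bundles on $X$, and the shifts of $R$ correspond to the line bundles.

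An $\mathfrak m$-primary ideal $I$ with $r+1$ homogeneous generators has a syzygy bundle of rank $r$. We say that $I$ *has type* $\mathbf a$ if some twist of this bundle is stable of type $\mathbf a$.

**Observation 7.1.** *Every stable bundle $E$ of type $\mathbf a$ arises in this way.*

*Proof.* Choose very negative line bundles $L_0,\dots,L_r$ such that $L_1\oplus\dots\oplus L_r$ has the same weights as $E^\vee$. A general map $\bigoplus L_j\to E^\vee$ is surjective at the marked points. It is surjective elsewhere because $r\times(r+1)$ matrices drop rank in codimension two. Its kernel is a line bundle. The dual sequence presents $E$ as a twist of a syzygy bundle. ∎

For the ideals $(x^N,y^N,z^N)$, it is shown in [KRV] that the tails of the resolutions of the Frobenius powers are eventually periodic, with period at most twice the order of $p$ modulo $n$. In arbitrary rank we obtain the following.

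**Theorem 7.2.** *Let $\mathbf a$ be a type of rank $r$, and assume $p\ge r^3n$. The following statements are equivalent.*

1. *The type $p^e\mathbf a$ is unitary for all $e\ge0$.*
2. *There are an ideal $I$ of type $\mathbf a$ and an integer $h\ge1$ such that $\operatorname{syz}_2(R/I^{[p^h]})$ is isomorphic to a shift of $\operatorname{syz}_2(R/I)$.*

*For an ideal as in (2), every $R/I^{[p^e]}$ has infinite projective dimension. If (1) holds and $d(\mathbf a)>0$, then the least such $h$ is unbounded as $I$ varies.*

*Proof.* Let $E$ be the stable bundle attached to $I$. The module of relations on the $p^e$-th powers of the generators of $I$ corresponds to a twist of $F^{e*}E$. It is the direct sum of $\operatorname{syz}_2(R/I^{[p^e]})$ and a free module. When $F^{e*}E$ is stable, this module has no free summand. In that case it equals the second syzygy, and the projective dimension is infinite.

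Thus $(1)\Rightarrow(2)$ follows from Theorem 5.2 and Observation 7.1. If (2) holds, then a comparison of ranks gives $F^{h*}E\cong E\otimes M$ for a line bundle $M$ of degree zero. So every $F^{e*}E$ is stable. This gives (1) and the assertion about projective dimension.

The line bundles of degree zero form a group of order $n^2$, and $M'\mapsto M\otimes M'^{\,p^h}$ permutes this group. Hence $F^{hj*}E\cong E$ for some $1\le j\le n^2$. If $h$ were bounded, then every stable periodic bundle of type $\mathbf a$ would come from a representation over one fixed finite field. There are only finitely many of these, because $\pi_1(X)$ is topologically finitely generated. When $d(\mathbf a)>0$, this contradicts the density statement of Theorem 5.2. ∎
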